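\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Infinitesimal $q$-Real Numbers:\\ Diophantine Approximation and Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every irrational $x$ and every $k$, we determine whether the $q$-deformed real number $[x]_q$ of Morier-Genoud and Ovsienko has a Taylor expansion of order $k$ at $q=1$. In particular, $[x]_q$ is smooth at $q=1$ if and only if $x$ has irrationality exponent $2$. The Taylor coefficients are expressed by boundary values of iterated integrals of the Eisenstein series $E_4$. We also characterize the numbers for which the expansion is Gevrey or Borel summable.
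\end{abstract}

\section{Introduction and results}

The modular group $\PSL_2(\Z)$ acts on rational functions of $q$ through the maps
\[
T_q(z)=qz+1 \qquad\text{and}\qquad S_q(z)=-\frac{1}{qz}.
\]
The $q$-rationals of Morier-Genoud and Ovsienko \cite{MO1} are given by the unique equivariant map $r\mapsto[r]_q$ with $[0]_q=0$. Let $x=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $x_n=r_n/s_n$. The Laurent expansions of $[x_n]_q$ at $q=0$ stabilize to a series $[x]_q$ with integer coefficients, the \emph{$q$-real number} \cite{MO2}. Etingof \cite{Et} proved that this series continues analytically along the interval $(0,1)$ and tends to $x$ as $q\to1$. The continuation is the limit
\[
[x]_q=\lim_{n\to\infty}[x_n]_q,
\]
and we take this as the definition of $[x]_q$ for real $q$ on both sides of $1$.

Thomas \cite{Th} asked how to do analysis with these numbers, and looked for an infinitesimal form of the deformation. He also predicted that the $q$-reals bound a deformed hyperbolic plane. We study both questions at the classical point $q=1$, to all orders. This is a singular point of the theory: $T_q$ becomes parabolic there, and the poles of the $q$-rationals accumulate at it.

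Put $q=e^h$. We say that $[x]_q$ has an \emph{expansion of order $\alpha$} if $[x]_q=P(h)+o(|h|^\alpha)$ as $h\to0$, for some polynomial $P$. Our first result decides when this happens (see Theorem~\ref{thm:diff}):

\begin{Theorem}
Let $x$ be irrational and let $k\geq1$ be an integer. Then $[x]_q$ has an expansion of order $k$ if and only if
\[
\sum_{n}(-1)^n\frac{a_{n+1}^{k-1}}{s_n^2}\ \text{ converges}\quad(k\text{ even}),\qquad\qquad
\frac{a_{n+1}^{k-1}}{s_n^2}\to0\quad(k\text{ odd}).
\]
The criterion is the same if one only considers $q<1$.
\end{Theorem}

Let $\mu(x)\in[2,\infty]$ be the irrationality exponent, the supremum of the $\mu$ for which $|x-r/s|<s^{-\mu}$ has infinitely many solutions. It can be read off from the $q$-deformation (see Corollary~\ref{cor:mu}):

\begin{Corollary}
The supremum of the orders of expansion of $[x]_q$ is
\[
1+\frac{2}{\mu(x)-2}.
\]
The function $[x]_q$ is $C^\infty$ near $q=1$ if and only if $\mu(x)=2$.
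\end{Corollary}

So Roth's theorem is equivalent to the statement that $[x]_q$ is smooth at $q=1$ for every real algebraic irrational $x$.

The Taylor coefficients come from the hyperbolic plane. Let $E_4$ be the Eisenstein series of weight~$4$ with constant term $1$, and let $\{X,\tau\}$ denote the Schwarzian derivative. The equation
\begin{equation}\label{eq:schw}
\{X,\tau\}=\frac{h^2}{2}\big(X'(\tau)^2-E_4(\tau)\big)
\end{equation}
has a solution $X=\tau+\sum_{j\geq1}\Lambda_j(\tau)h^{2j}$, in which the $\Lambda_j$ are power series in $e^{2\pi i\tau}$ obtained from $E_4$ by iterated integration. Their constant terms are fixed in Section~\ref{sec:eis}. We prove (see Theorem~\ref{thm:bdry}):

\begin{Theorem}
If $[x]_q$ has an expansion of order $k$, then the limits $\Lambda_j(x)=\lim_{t\to0^+}\Lambda_j(x+it)$ exist for $2j\leq k$, and
\begin{equation}\label{eq:main}
1+(q-1)[x]_q=\sqrt{q+q^{-1}-1}\,\exp\bigg(hx+\sum_{2\leq 2j\leq k}\Lambda_j(x)h^{2j+1}+o\big(h^{k+1}\big)\bigg).
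\end{equation}
\end{Theorem}

For example, if $\mu(x)<3$, then
\begin{equation}\label{eq:second}
[x]_q=x+\frac{x^2-x+1}{2}\,h+\bigg(\frac{(2x-1)(x^2-x+3)}{12}+\frac{15}{2\pi^3}\sum_{m\geq1}\frac{\cot\pi mx}{m^3}\bigg)h^2+o\big(h^2\big).
\end{equation}

Finally, we ask when $[x]_q$ can be recovered from its Taylor series. Let $\sigma>0$. We call $[x]_q$ \emph{$\sigma$-Gevrey} if there are constants $c_j$, $C$, $R$ such that its holomorphic extension satisfies
\begin{equation}\label{eq:gev}
\bigg|[x]_q-\sum_{j<k}c_jh^j\bigg|\leq C^{k+1}k!^{\sigma}|h|^k\qquad\text{for all }k\geq0\text{ and }|\re(1/h)|\geq R.
\end{equation}
The region consists of two discs tangent at $h=0$. By the Nevanlinna--Sokal theorem \cite{So}, the case $\sigma=1$ is Borel summability: on each side of $q=1$, the function is the Laplace transform of the Borel transform of its Taylor series. We obtain (see Theorem~\ref{thm:gev}):

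\begin{Theorem}
The function $[x]_q$ is $\sigma$-Gevrey if and only if $a_{n+1}=O\big((\log s_n)^\sigma\big)$. If the $a_n$ are bounded, then it is holomorphic at $q=1$.
\end{Theorem}

Thus the $q$-deformation of Euler's number $e$ is Borel summable. By the theorems of L\'evy and Borel--Bernstein, for almost every $x$ the function $[x]_q$ is $\sigma$-Gevrey exactly when $\sigma>1$. We do not know whether holomorphy at $q=1$ forces the $a_n$ to be bounded.

Most analytic work on $q$-reals concerns the expansion at $q=0$. The bound on the radius of convergence conjectured in \cite{LMOV} was proved for rationals in \cite{EGMS} and for all reals in \cite{EO}. The relation with Kleinian groups is developed in \cite{El}, and the plane geometry for real $q$ in \cite{JPT}. At $q=1$, besides Etingof's limit, the first two derivatives were computed for \emph{rational} $x$ by Lasker \cite{La}, the second in terms of a generalized Dedekind sum. The equivariant function of Section~\ref{sec:eis} is a form of the $q$-complex number that Etingof \cite{Et} constructed from hypergeometric functions; our contribution is its boundary behavior. The alternating series above is analogous to the one that governs Wilton's function \cite{BM}, and the dependence of a pointwise exponent on $\mu(x)$ recalls Jaffard's theorem on Riemann's function \cite{Ja}. In those works the variable is $x$, whereas here it is $q$.

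\textbf{Structure of the paper.} Section~\ref{sec:cf} writes $[x]_q$ as a series and estimates its terms. Section~\ref{sec:diff} proves the criterion for expansions, and Section~\ref{sec:eis} computes their coefficients. Section~\ref{sec:borel} treats complex $q$ and Borel summation.

\section{Deformed continued fractions}\label{sec:cf}

Since $[x+1]_q=q[x]_q+1$, we may assume $0<x<1$. We use the classical facts that $s_{n+1}=a_{n+1}s_n+s_{n-1}$, that $s_{n+2}\geq2s_n$, and that $1/(s_n+s_{n+1})<|s_nx-r_n|<1/s_{n+1}$. The letters $c$ and $C$ denote positive constants independent of $n$ and $h$.

\subsection{A symmetric coordinate}

Put $v=e^{h/2}$ and $\langle a\rangle=\sinh(ah/2)/\sinh(h/2)$. In the coordinate $y=vz$, the map $S_q$ becomes $S(y)=-1/y$. The maps $T_q$ and $T_qS_qT_q$ become matrices $T$ and $U$ with
\[
T^a=\begin{pmatrix}v^a&\langle a\rangle\\0&v^{-a}\end{pmatrix},\qquad
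U^a=\begin{pmatrix}v^a&0\\ \langle a\rangle&v^{-a}\end{pmatrix}.
\]
Set $y_n(h)=v[x_n]_q$ and $f(h)=v[x]_q$. Let $M_n(h)=U^{a_1}T^{a_2}U^{a_3}\cdots$ be the product with $n$ factors. One of its columns represents $y_n$, namely the first if $n$ is odd and the second if $n$ is even. The other represents $y_{n-1}$. Denote their bottom entries by $Q_n$ and $Q_n^*$. At $h=0$ these are $s_n$ and $s_{n-1}$.

When an index $n$ is under consideration, we abbreviate
\[
a=a_{n+1},\qquad \eps=(-1)^n,\qquad \beta^\pm=v^{\pm\eps a}\langle a\rangle.
\]
Matrix multiplication gives $Q_{n+1}=\langle a\rangle Q_n+v^{\eps a}Q_n^*$ and $Q^*_{n+1}=v^{-\eps a}Q_n$. For $\xi_n=Q_n^*/Q_n$ this reads
\begin{equation}\label{eq:rec}
\frac{Q_{n+1}}{Q_n}=\langle a\rangle\Big(1+\frac{\xi_n}{\beta^-}\Big),\qquad
\frac1{\xi_{n+1}}=\beta^+\Big(1+\frac{\xi_n}{\beta^-}\Big),\qquad \xi_0=0.
\end{equation}
Since $\det M_{n+1}=1$ and $y_0=0$, we have $f=\sum_{n\geq0}d_n$, where
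\begin{equation}\label{eq:dn}
d_n=y_{n+1}-y_n=\frac{\eps}{Q_{n+1}Q^*_{n+1}}=\frac{\eps}{Q_n^2(\beta^-+\xi_n)}.
\end{equation}

\subsection{Estimates}

We put
\[
N_n=a_1+\dots+a_n\leq s_n,\qquad w_n=\frac1{a_{n+1}s_n^2},\qquad B(z)=\frac{z}{1-e^{-z}}.
\]
The generating function $B$ of the Bernoulli numbers enters through the identity
\begin{equation}\label{eq:beta}
\beta^-=\frac{a}{B(\eps ah)}\cdot\frac{h/2}{\sinh(h/2)}.
\end{equation}
For real $z$ we have $0<B(z)\leq1+|z|$.

\begin{Lemma}\label{lem:est}
The terms $d_n$ have the following properties.
\begin{enumerate}
\item[$(1)$] On the disc $|h|\leq1/(2N_{n+1})$, the function $d_n$ is holomorphic and $|d_n|\leq4w_n$.
\item[$(2)$] For $h\in[-1,1]$, we have $|d_n|\leq Cw_n(1+a|h|)$.
\item[$(3)$] Let $n\geq1$ and let $a$ be large. Suppose that $|h|\leq1/(2N_n)$, and that $h$ is real or $|h|\leq1/a$. Then
\[
d_n=\eps w_nB(\eps ah)\big(1+O(N_n|h|+1/a)\big).
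\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Each entry of $M_n$ is a linear combination of exponentials $e^{mh/2}$ with $|m|\leq N_n$, and the coefficients are non-negative. So for $|h|\leq1/(2N_n)$, each entry differs from its value at $0$ by a relative error of at most $N_n|h|$. Together with \eqref{eq:dn} this gives (1). It also gives (3), because $\xi_n=O(1)$ and $1/\beta^-=O(|h|+1/a)$ by \eqref{eq:beta}.

For (2), let $Z=\frac12\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. At $h=0$ the derivatives of $T$ and $U$ are both $\operatorname{diag}(\frac12,-\frac12)$, which equals $[Z,T]$ and $[Z,U]$. Hence $M_n'(0)=[Z,M_n(0)]$. All entries of $M_n(0)$ are at most $s_n$, so $|Q_n'(0)|\leq s_n$. The function $\log Q_n$ is convex on the real line, and therefore $Q_n(h)\geq s_ne^{-|h|}$. Since $\xi_n\geq0$ for real $h$, we conclude by \eqref{eq:dn} and \eqref{eq:beta}.
\end{proof}

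In particular, $\sum d_n$ converges uniformly on $[-1,1]$. The next lemma lets us sum Taylor expansions.

\begin{Lemma}\label{lem:sum}
Let $\alpha\geq1$ and $L_n\geq1$. Suppose that $F_n$ is defined on $[-1,1]$ and is holomorphic on $|h|\leq1/L_n$, with $|F_n(h)|\leq m_n(1+L_n|h|)^\alpha$ on both sets. If $\sum m_nL_n^\alpha<\infty$, then
\[
\sum F_n=\sum P_n+o(|h|^\alpha),
\]
where $P_n$ is the Taylor polynomial of $F_n$ of degree $\lfloor\alpha\rfloor$.
\end{Lemma}

\begin{proof}
By Cauchy's inequalities, the $j$-th coefficient of $P_n$ is $O(m_nL_n^j)$, so $\sum P_n$ converges. We have $|F_n-P_n|\leq Cm_nL_n^\alpha|h|^\alpha$ on $[-1,1]$. For $L_n|h|\leq1$ this follows from the maximum principle, and for $L_n|h|\geq1$ it holds for $F_n$ and $P_n$ separately. Each $(F_n-P_n)/|h|^\alpha$ tends to $0$ with $h$, so dominated convergence applies.
\end{proof}

\section{Expansions of finite order}\label{sec:diff}

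Fix $\alpha\geq1$ and put
\[
b_n=w_na_{n+1}^\alpha=\frac{a_{n+1}^{\alpha-1}}{s_n^2}.
\]
For $i<n$ we have $a_{i+1}^{\alpha+1}=b_i(a_{i+1}s_i)^2\leq b_is_n^2$. Hence
\begin{equation}\label{eq:N}
N_n\leq n\Big(s_n^2\max_{i<n}b_i\Big)^{1/(\alpha+1)},\qquad\text{where } n=O(\log s_n).
\end{equation}

\subsection{The obstruction}

A large partial quotient $a$ adds to $f$ a small copy of $B$ at the scale $h\approx1/a$. No polynomial can absorb it.

\begin{Proposition}\label{prop:nec}
If $f(h)=P(h)+o(|h|^\alpha)$ as $h\to0^-$ for some polynomial $P$, then $b_n\to0$.
\end{Proposition}

\begin{proof}
For $\alpha=1$ there is nothing to prove. Let $\alpha>1$ and suppose that $b_n\not\to0$. Then there are infinitely many $n$ with $b_n\geq c$ and $\max_{i<n}b_i\leq Cb_n$. This is clear if $(b_n)$ is bounded, and otherwise we take its successive records. We let $n\to\infty$ through such indices of a fixed parity.

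For these $n$ we have $w_n\geq ca^{-\alpha}$ and $s_n^2\leq Ca^{\alpha-1}$. In particular $a\to\infty$, and \eqref{eq:N} gives $N_n\leq a^{1-\delta}$ for some $\delta>0$. Put $h=z/a$ with $z\in[-1,0]$, and write
\[
d_n=f-y_n-\sum_{m>n}d_m.
\]
The following estimates are uniform in $z$.
\begin{itemize}
\item By assumption, $f-P=o(a^{-\alpha})=o(w_n)$.
\item By Lemma~\ref{lem:est}(1), $y_n$ is holomorphic and $O(1)$ on $|h|\leq1/(2N_n)$. Fix an integer $K>\alpha/\delta$. Then $y_n$ differs from its Taylor polynomial of degree $K$ by $O(a^{-\delta K})=o(w_n)$.
\item By Lemma~\ref{lem:est}(2), $\sum_{m>n}d_m=O(s_{n+1}^{-2})=O(w_n/a)$.
\item By Lemma~\ref{lem:est}(3), $d_n/w_n\to\eps B(\eps z)$.
\end{itemize}
So $B(\eps z)$ is a uniform limit on $[-1,0]$ of polynomials of bounded degree. It is then a polynomial, which is false.
\end{proof}

\subsection{The criterion}

\begin{Theorem}\label{thm:diff}
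Let $\alpha=k$ be a positive integer. For $k$ odd, $f$ has an expansion of order $k$ if and only if $b_n\to0$. For $k$ even, it has one if and only if $\sum(-1)^nb_n$ converges. The same holds for one-sided expansions as $h\to0^-$. When the expansion exists, its coefficients up to order $k$ are the limits of the Taylor coefficients of $y_n$.
\end{Theorem}

\begin{proof}
For $k=1$ we have $\sum w_nN_{n+1}\leq\sum2/s_n<\infty$, so Lemmas~\ref{lem:est} and~\ref{lem:sum} apply with $L_n=2N_{n+1}$. Let $k\geq2$. By Proposition~\ref{prop:nec}, we may assume that $b_n\to0$. With $\delta=1/(k+1)$, inequality \eqref{eq:N} gives
\begin{equation}\label{eq:Nk}
N_n^k\leq Cs_n^{2-\delta}.
\end{equation}
Call $n$ \emph{resonant} if $b_n>s_n^{-\delta}$.

\emph{Non-resonant terms.} These satisfy $w_nN_{n+1}^k\leq2^k(N_n^k/s_n^2+b_n)\leq Cs_n^{-\delta}$. By Lemma~\ref{lem:sum}, their sum has an expansion of order $k$, obtained term by term. Their contribution to $\sum(-1)^nb_n$ converges absolutely.

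\emph{Reduction to a model.} If $n$ is resonant, then $a^{k-1}\geq cN_n^k$ by \eqref{eq:Nk}. Hence
\[
\ell_n:=\sqrt{a/N_n}\geq ca^{1/(2k)}\geq c\,s_n^{c}.
\]
Each $d_n$ is analytic at $0$, so we may discard finitely many indices. Since $N_n=o(a_{n+1})$ along resonant indices, we may assume that $a_{n+1}$ at least doubles from one resonant index to the next.

Let $F_n=d_n-\eps w_nB(\eps ah)$. We claim that
\[
|F_n(h)|\leq C\,\frac{w_n}{\ell_n}\,(1+a|h|)^2
\]
on $[-1,1]$ and on the disc $|h|\leq1/a$. If $a|h|\leq\ell_n$, then $N_n|h|\leq1/\ell_n$, and the claim follows from Lemma~\ref{lem:est}(3). If $a|h|\geq\ell_n$, it follows from Lemma~\ref{lem:est}(2). Since $\sum b_n/\ell_n<\infty$, Lemma~\ref{lem:sum} applies to $\sum F_n$ with $L_n=a_{n+1}$. It remains to study
\[
G(h)=\sum_{n\text{ resonant}}\eps w_nB(\eps ah).
\]

\emph{The model.} Write $B(z)=\sum_{j<k}\gamma_jz^j+z^k\psi(z)$. For real $z$ we have $\psi(z)=\gamma_k+O(|z|)$ if $|z|\leq1$, and $\psi(z)=O(1/|z|)$ if $|z|\geq1$. The terms with $j<k$ contribute a polynomial $P_0$ of degree less than $k$, because the sum of $b_n/a_{n+1}$ over resonant indices converges. Therefore
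\[
\frac{G(h)-P_0(h)}{h^k}=\gamma_k\sum_{a_{n+1}|h|\leq1}(-1)^{n(k+1)}b_n
+O\bigg(\sum_n b_n\min\Big(a_{n+1}|h|,\frac1{a_{n+1}|h|}\Big)\bigg),
\]
both sums being over resonant indices. The error term tends to $0$ with $h$, since $b_n\to0$ and the $a_{n+1}$ grow geometrically. The first sum is $O(\log(1/|h|))$. So $G$ has an expansion of order $k$ exactly when the first term has a limit.

For odd $k\geq3$ we have $\gamma_k=0$, and the limit exists. For even $k$ we have $\gamma_k\neq0$. As $h\to0$ from either side, the first sum then runs through the partial sums of the resonant part of $\sum(-1)^nb_n$. This proves the criterion.

In all three steps the coefficients are obtained by summing those of the terms in the order of increasing $n$. This proves the last assertion.
\end{proof}

\begin{Corollary}\label{cor:mu}
The supremum of the orders of expansion of $f$ is $1+2/(\mu(x)-2)$, read as $\infty$ if $\mu(x)=2$ and as $1$ if $\mu(x)=\infty$. The function $f$ is $C^\infty$ near $0$ if and only if $\mu(x)=2$.
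\end{Corollary}

\begin{proof}
Recall that $\mu(x)-2=\limsup\log a_{n+1}/\log s_n$. If $\alpha$ exceeds the stated value, then $b_n$ is unbounded and Proposition~\ref{prop:nec} excludes an expansion. If $\alpha\geq1$ is smaller than this value, then $b_n=O(s_n^{-c})$. By \eqref{eq:N} we get $\sum w_nN_{n+1}^\alpha<\infty$, and Lemma~\ref{lem:sum} gives an expansion.

Suppose that $\mu(x)=2$, so that $N_{n+1}=s_n^{o(1)}$. The argument for Lemma~\ref{lem:est}(1) works around any $h_0\in[-1,1]$. It gives $|d_n(h)|\leq4|d_n(h_0)|\leq Cs_n^{-2}$ for $|h-h_0|\leq1/(2N_{n+1})$. So the $j$-th derivative of $d_n$ is $O\big(N_{n+1}^js_n^{-2}\big)$ on $[-1,1]$, and all differentiated series converge uniformly.
\end{proof}

\section{Eisenstein series and the hyperbolic plane}\label{sec:eis}

\subsection{Deformed points of the hyperbolic plane}

On the upper half-plane, consider the equation
\begin{equation}\label{eq:ode}
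u''=\frac{h^2}{4}E_4(\tau)\,u,\qquad E_4(\tau)=1+240\sum_{m\geq1}\sigma_3(m)e^{2\pi im\tau}.
\end{equation}
It has a regular singular point at $e^{2\pi i\tau}=0$. For $|h|<2\pi$, Frobenius' method gives solutions $u_\pm=e^{\pm h\tau/2}\varphi(\tau,\pm h)$, where $\varphi=\sum_{m\geq0}\varphi_me^{2\pi im\tau}$, $\varphi_0=1$ and
\begin{equation}\label{eq:frob}
2\pi im\,(2\pi im+h)\,\varphi_m=60h^2\sum_{j=1}^m\sigma_3(j)\varphi_{m-j}.
\end{equation}
Put $\omega=u_+/u_-$ and define $[\tau]_q$ by
\begin{equation}\label{eq:tau}
1+(q-1)[\tau]_q=\big(1+2i\sinh(h/2)\big)\frac{\omega(\tau)}{\omega(i)}.
\end{equation}
For fixed $\tau$, this function is holomorphic near $h=0$, where it takes the value $\tau$. An equivariant function of this kind was constructed in \cite{Et}. We give a direct proof of equivariance in the form that we need.

\begin{Proposition}\label{prop:equiv}
For small $h$, we have $[\tau+1]_q=T_q([\tau]_q)$ and $[-1/\tau]_q=S_q([\tau]_q)$.
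\end{Proposition}

\begin{proof}
The solutions $(u_+-u_-)/(q-1)$ and $u_-$ form a basis which is holomorphic in $h$ and equals $(\tau,1)$ at $h=0$. Their ratio $z=(\omega-1)/(q-1)$ satisfies $z(\tau+1)=T_q(z(\tau))$.

Since $E_4$ has weight $4$, the function $\tau u(-1/\tau)$ solves \eqref{eq:ode} whenever $u$ does. Hence $z(-1/\tau)=\tilde S(z(\tau))$ for a M\"obius transformation $\tilde S$. It depends holomorphically on $h$, equals $S$ at $h=0$, and satisfies $\tilde S^2=(T_q\tilde S)^3=\mathrm{id}$.

Let $\lambda=1/\big(1+(q-1)\tilde S(\infty)\big)=1+O(h^2)$, and replace $z$ by $(\lambda\omega-1)/(q-1)$. This affine change commutes with $T_q$ and sends $\tilde S(\infty)$ to $0$. Now the involution has the form $\tilde S(z)=-\nu/z$. The matrix $\left(\begin{smallmatrix}1&-q\nu\\1&0\end{smallmatrix}\right)$ of $T_q\tilde S$ has projective order $3$, which forces $q\nu=1$. Thus $\tilde S=S_q$.

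Finally, $z(i)$ is the fixed point of $S_q$ near $i$, namely $iq^{-1/2}$. So $\lambda\omega(i)=1+2i\sinh(h/2)$, and $z(\tau)=[\tau]_q$.
\end{proof}

The function $\log\omega$ is odd in $h$, and
\[
1+2i\sinh(h/2)=\sqrt{q+q^{-1}-1}\;e^{i\arctan(2\sinh(h/2))}.
\]
So \eqref{eq:tau} takes the form
\begin{equation}\label{eq:Lambda}
1+(q-1)[\tau]_q=\sqrt{q+q^{-1}-1}\;e^{hX},\qquad X=\tau+\sum_{j\geq1}\Lambda_j(\tau)h^{2j}.
\end{equation}
This defines the $\Lambda_j$. The identity $\{\omega,\tau\}=-h^2E_4/2$ is equation \eqref{eq:schw}. The evenness of $X$ says that $g_q([\tau]_q)=[\tau]_{q^{-1}}$, where $g_q(z)=\frac{1+(z-1)q}{1+(q-1)z}$ is the transition map of \cite{Th}.

\begin{Proposition}\label{prop:cot}
We have $\displaystyle\Lambda_1(\tau)=\frac{15}{2\pi^3}\sum_{m\geq1}\frac{\cot\pi m\tau}{m^3}$.
\end{Proposition}

\begin{proof}
By \eqref{eq:frob}, the coefficient of $h^3$ in $\log\omega(\tau)$ is
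\[
-\frac{120}{(2\pi i)^3}\sum_{m\geq1}\frac{\sigma_3(m)}{m^3}e^{2\pi im\tau}
=\frac{15}{2\pi^3}\sum_{m\geq1}\frac{\cot\pi m\tau+i}{m^3}.
\]
Moreover, $\arctan(2\sinh(h/2))=h-\frac7{24}h^3+O(h^5)$. The constants in \eqref{eq:tau} cancel because of the classical evaluation $\sum m^{-3}\coth\pi m=7\pi^3/180$.
\end{proof}

\subsection{Boundary values}

Put $Y(\tau)=v[\tau]_q$. For small real $h$, the point $Y(M_n(0)i)=M_n(h)i$ lies on the half-circle with endpoints $y_{n-1}$ and $y_n$. It therefore tends to $f(h)$. In this sense the $q$-reals are boundary points of the deformed plane. The next theorem shows that every Taylor coefficient that exists is a boundary value too.

\begin{Theorem}\label{thm:bdry}
Suppose that $f$ has an expansion of integer order $k\geq1$. As $t\to0^+$, the Taylor coefficients of $Y(x+it)$ up to order $k$ tend to those of $f$. Consequently, the limits $\Lambda_j(x)$ exist for $2j\leq k$, and \eqref{eq:main} holds.
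\end{Theorem}

\begin{proof}
Take $\alpha=k$. By Proposition~\ref{prop:nec} and \eqref{eq:N}, we have $b_n\to0$ and $N_n^k/s_n^2\to0$.

Let $\tau=x+it$, and choose $n$ with $s_{n+1}^{-2}<t\leq s_n^{-2}$. Put $M=M_n$ if $n$ is odd and $M=M_nS$ if $n$ is even. Then $M(\infty)=y_n$, and the bottom row of $M$ is $(Q_n,\pm Q_n^*)$. Let $\tau'$ be the preimage of $\tau$ under $M|_{h=0}$. It satisfies
\[
\im\tau'=\frac{t}{(s_nx-r_n)^2+s_n^2t^2}\geq\frac12,\qquad
\Big|\tau'\pm\frac{s_{n-1}}{s_n}\Big|=\frac1{s_n|s_n\tau-r_n|}\leq4a.
\]
In particular $|\tau'|\leq5a$ and $|s_n\tau'\pm s_{n-1}|\geq s_n|\tau'|/3$.

We have $\varphi=1+O(h^2)$ uniformly on $\im\tau'\geq\frac12$. Hence $1+(q-1)[\tau']_q=e^{h\tau'}(1+O(h^2))$, and so $Y(\tau')=\tau'(1+O(|h\tau'|))$ when $|h\tau'|$ is small. By Proposition~\ref{prop:equiv},
\[
Y(\tau)-y_n=M(Y(\tau'))-M(\infty)=-\frac1{Q_n\big(Q_nY(\tau')\pm Q_n^*\big)}.
\]
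For a small constant $c$, this function is holomorphic on the disc $|h|\leq c/(N_n+|\tau'|)$ and bounded there by $C/(s_n^2|\tau'|)$. By Cauchy's inequalities, its coefficients up to order $k$ are at most
\[
C\,\frac{(N_n+|\tau'|)^k}{s_n^2|\tau'|}\leq C\Big(\frac{N_n^k}{s_n^2}+b_n\Big)\to0.
\]
The coefficients of $y_n$ tend to those of $f$ by Theorem~\ref{thm:diff}. This proves the first assertion, and the second follows from \eqref{eq:Lambda}.
\end{proof}

If $\mu(x)<3$, then $\sum m^{-3}\cot\pi mx$ converges absolutely. It equals the vertical limit by dominated convergence, since $|\cot\pi m(x+it)|\leq\max(1,|\cot\pi mx|)$. Expanding \eqref{eq:main} then gives \eqref{eq:second}.

The theorem also gives information about the iterated integrals themselves.

\begin{Corollary}
If $x$ is a real quadratic irrational, then $\Lambda_j(x)\in\Q(x)$ for all $j$.
\end{Corollary}

\begin{proof}
The number $x$ is fixed by a hyperbolic element of $\PSL_2(\Z)$ which shifts the periodic part of its continued fraction. So $[x]_q$ is fixed by the deformed element. This is a quadratic equation over $\Z[q^{\pm1}]$, of which $x$ is a simple root at $q=1$. Hence the Taylor series of $[x]_q$ lies in $\Q(x)[[h]]$, and we apply \eqref{eq:main}.
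\end{proof}

The case $j=1$ is a theorem of Lerch, see \cite{Be}. For example, the golden ratio $\phi$ has
\[
[\phi]_q=\frac{q^2+q-1+\sqrt{(q^2+3q+1)(q^2-q+1)}}{2q}=\phi+h+\frac{3}{2\sqrt5}h^2+\cdots
\]
by \cite{MO2}. Comparison with \eqref{eq:second} gives the known value $\sum m^{-3}\cot\pi m\phi=-\pi^3/\big(45\sqrt5\big)$.

\section{Borel summation}\label{sec:borel}

\subsection{Complex values of the parameter}

Let $H=\{h\neq0: |\re(1/h)|\geq R\}$. We call $h$ \emph{admissible} for a positive integer $a$ if $h\in H$ or $|h|\leq1/(Ra)$.

\begin{Lemma}\label{lem:cx}
For every sufficiently large $R$ there are $C,\kappa>0$ with the following property. If $h$ is admissible for $a_1,\dots,a_m$, then $y_m$ is holomorphic at $h$, and for $n<m$:
\begin{enumerate}
\item[$(1)$] $|y_m-y_n|\leq C|d_n|$ and $|d_n|\leq C|Q_n|^{-2}\leq C^2(2/3)^n$;
\item[$(2)$] if $a_{n+1}>100$, then $|\beta^-|\geq50$ and $|Q_n^2d_n|\leq2/|\beta^-|$;
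\item[$(3)$] if $|h|\leq1/(Ra_i)$ for all $i\leq n$, then $|Q_n|\geq s_n^\kappa/C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We show by induction that $\xi_n$ lies in $\Xi=\{|\xi|\leq2,\ \re\xi\geq-\frac14\}$. Note that $|h|\leq1/R$.

Suppose first that $a\leq100$. At $h=0$, the recursion \eqref{eq:rec} is $\xi\mapsto1/(a+\xi)$, which maps $\Xi$ into its interior. By compactness, $\Xi$ is still preserved when $R$ is large. Moreover $|Q_{n+1}/Q_n|$ and $|\beta^-+\xi_n|$ are at least $0.7a$.

Suppose now that $a>100$. We have $|\beta^\pm|=|1-e^{\pm\eps ah}|/|2\sinh(h/2)|$. If $|ah|\leq1$, this is at least $0.6a$. If $|ah|>1$, then $h\in H$, so that $|\re(ah)|\geq aR|h|^2\geq R|h|$. In this case $|1-e^{\pm ah}|\geq1-e^{-R|h|}\geq0.6R|h|$, and $|\beta^\pm|\geq R/2$. In both cases $|\beta^\pm|\geq50$, and $|\langle a\rangle|=|\beta^+\beta^-|^{1/2}\geq50$. Now \eqref{eq:rec} gives $|\xi_{n+1}|\leq1/48$ and $|Q_{n+1}/Q_n|\geq48$. This completes the induction and proves (2).

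We also have $|Q_{n+2}/Q_n|\geq3/2$. This follows from the bounds above if one of the two partial quotients exceeds $100$. Otherwise the ratio is close to $|a_{n+2}(a_{n+1}+\xi_n)+1|\geq7/4$. Since $|d_j|\leq C|Q_j|^{-2}$, we get
\[
\sum_{n<j<m}|d_j|\leq C|Q_{n+1}|^{-2}=C|\xi_{n+1}d_n|,
\]
and (1) follows.

In the situation of (3), every ratio $|Q_{i}/Q_{i-1}|$ is at least $a_i/3$. Since $s_n\leq2^na_1\cdots a_n$, this gives $|Q_n|\geq s_n/6^n$. A weighted geometric mean of this bound and $|Q_n|\geq c(3/2)^{n/2}$ gives (3).
\end{proof}

Hence $y_n$ converges uniformly on $H$, and this extends $f$ holomorphically to the interior of $H$. If the $a_n$ are bounded, then the convergence is uniform on a disc about $0$. So in this case \emph{$f$ is holomorphic at $h=0$}.

\subsection{Gevrey expansions}

Multiplication by $v^{\pm1}$ preserves estimates of the form \eqref{eq:gev}, so we can work with $f$.

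\begin{Theorem}\label{thm:gev}
Let $\sigma>0$. The function $f$ is $\sigma$-Gevrey if and only if $a_{n+1}=O\big((\log s_n)^\sigma\big)$.
\end{Theorem}

\begin{proof}
We may assume that the $a_n$ are unbounded and that $R$ is large.

\emph{Sufficiency.} Let $n_j$ be the first $n$ with $a_{n+1}>2^j$. By assumption, $\log s_{n_j}\geq c2^{j/\sigma}$ for large $j$. Put $\rho_j=2^{-j}/R$ and $F_j=y_{n_{j+1}}-y_{n_j}$. By Lemma~\ref{lem:cx}, $y_{n_j}$ is holomorphic on $|h|\leq\rho_j$. With $m_j=C\exp(-c2^{j/\sigma})$, the same lemma gives
\[
|F_j|\leq m_j\ \text{ on }|h|\leq\rho_{j+1},\qquad |f-y_{n_j}|\leq m_j\ \text{ on }H\cap\{|h|\leq\rho_j\}.
\]
Let $\sum c_ih^i$ be the coefficientwise sum of the Taylor series of $y_{n_0}$ and of all the $F_j$.

Let $h\in H$ with $\rho_{J+1}<|h|\leq\rho_J$, and write $f=y_{n_0}+\sum_{j<J}F_j+(f-y_{n_J})$. For $j<J$, the difference between $F_j$ and its Taylor polynomial of degree $k-1$ is at most $(k+1)m_j(|h|/\rho_{j+1})^k$. For $j\geq J$, that polynomial itself obeys the same bound. Also $|f-y_{n_J}|\leq m_J(|h|/\rho_{J+1})^k$. Altogether,
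\[
\bigg|f(h)-\sum_{i<k}c_ih^i\bigg|\leq C(k+1)(2R|h|)^k\sum_{j\geq0}2^{jk}\exp\big(-c2^{j/\sigma}\big)\leq C^{k+1}k!^\sigma|h|^k.
\]

\emph{Necessity.} Suppose that $f$ is $\sigma$-Gevrey and that $a_{n+1}/(\log s_n)^\sigma$ is unbounded. Let $n\to\infty$ through the records of this ratio. Eventually $a\geq a_i$ for all $i\leq n$, so $N_n\leq na$. Fix a large number $K\notin2\pi\Z$ and put $\rho=K/a$. Below, $C$ is independent of $K$.

Truncate the series in \eqref{eq:gev} at the order $k=\lfloor c\rho^{-1/\sigma}\rfloor$, with $c$ small. We obtain a polynomial $P$ with $P(0)=x$ and
\[
|P|\leq C\ \text{ on }|h|\leq2\rho,\qquad |f-P|\leq C\exp\big(-c\rho^{-1/\sigma}\big)\ \text{ on }H\cap\{|h|\leq2\rho\}.
\]
On the disc $|h|\leq2\rho$, the entries of $M_n$ are at most $s_ne^{N_n\rho}\leq s_ne^{Kn}\leq s_n^{CK}$. Consider the entire function
\[
G=aQ_n^2(P-y_n).
\]
We have $|G(0)|=as_n^2|x-x_n|\geq1/3$. We will show that the mean of $\log|G|$ on the circle $|h|=\rho$ is too small for this.

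Since $\rho^{-1/\sigma}$ grows faster than $\log s_n$ and $\log a$, we have $aQ_n^2(f-P)\to0$ uniformly on $H\cap\{|h|\leq2\rho\}$. On this set, Lemma~\ref{lem:cx} and \eqref{eq:beta} therefore give
\begin{equation}\label{eq:G}
|G|\leq Ca\qquad\text{and}\qquad |G|\leq C|B(\eps ah)|+o(1).
\end{equation}

For the rest of the circle, use the coordinate $\zeta=1/h$ and the two half-strips $|\re\zeta|\leq R$, $|\im\zeta|\geq1/(2\rho)$. On their vertical sides we have $|G|\leq Ca$. Throughout them we have $\log|G|\leq\log(Ca)+CKa^{1/\sigma}$. The points of the circle in these half-strips are at distance at least $a/(4K)$ from the horizontal sides. There the horizontal sides have harmonic measure $O(e^{-ca/K})$. So the Phragm\'en--Lindel\"of principle gives $|G|\leq Ca$ on this part of the circle too. Its angular measure is $O(K/a)$, so its contribution to the mean of $\log|G|$ is at most $o(1)$.

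The function $B$ has no zero or pole on $|z|=K$. By subharmonicity and \eqref{eq:G}, we get in the limit
\[
-\log3\leq\log C+\frac1{2\pi}\int_0^{2\pi}\log\big|B\big(Ke^{i\theta}\big)\big|\,d\theta
=\log C-2\sum_{1\leq m<K/2\pi}\log\frac{K}{2\pi m}.
\]
The equality is Jensen's formula for the entire function $1/B$. The right-hand side tends to $-\infty$ as $K\to\infty$, a contradiction.
\end{proof}

\subsection{Speculations about analyticity}

Suppose that $[x]_q$ is holomorphic at $q=1$. Theorem~\ref{thm:gev} gives $a_{n+1}=O\big((\log s_n)^\sigma\big)$ for every $\sigma>0$. We expect that the $a_n$ are in fact bounded, so that holomorphy at the classical point characterizes the badly approximable numbers. The poles of $B$ suggest that each large partial quotient $a$ creates a singularity near $h=2\pi i/a$. When the partial quotients grow very slowly, our argument does not exclude that these singularities cancel one another.

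\end{document}
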